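\documentclass[reqno]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\two}{\widetilde{2}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\title[The differentials on $h_j^3$ via Witt vectors]{The Adams differentials on the classes $h_j^3$ via Witt vectors and the quaternion group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
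Burklund and Xu proved that $d_4(h_j^3)=h_0^3g_{j-2}\neq 0$ in the mod $2$ Adams spectral sequence for every $j\geq 6$. We give a short proof which treats all $j\geq 5$ at once. The value of the differential is read off from the cohomology of the quaternion group, using the ghost map on Witt vectors. The non-vanishing of the target follows by induction along $\Sq^0$, starting from the class $h_0^2g_2$ in the $44$-stem. The argument needs no motivic homotopy theory, no Toda brackets and no tables of cocycles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The powers of the Hopf classes $h_j$ are the simplest elements on the $E_2$-page of the mod $2$ Adams spectral sequence, yet deciding which of them survive has been difficult. On the $1$-line this is the Hopf invariant one problem.

\begin{thm}[Adams \cite{Adams}]
For $j\geq 4$ there is a non-zero differential $d_2(h_j)=h_0h_{j-1}^2$.
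\end{thm}

On the $2$-line it is the Kervaire invariant one problem, by work of Browder \cite{Browder}.

\begin{thm}[Hill--Hopkins--Ravenel \cite{HHR}]
For $j\geq 7$ the class $h_j^2$ is not a permanent cycle.
\end{thm}

The last open case, $h_6^2$, was shown to survive by Lin, Wang and Xu \cite{LWX}. Since $h_j^4=0$ for $j\geq1$, only the cubes remain. They survive for $j\leq 4$ \cite{BMT}, and Mahowald conjectured that they do not survive for large $j$ (see \cite[Remark 3.1]{Minami}). W.-H. Lin \cite{Lin98} showed that $d_4(h_7^3)\neq0$ and predicted a formula for $d_4(h_j^3)$. The formula was established by Wu \cite{Wu} for $j=6$, by Isaksen, Wang and Xu \cite{IWX} for $j=5$, and by Burklund and Xu \cite{BX} for all $j\geq6$. It involves the $\Sq^0$-family $g_1=g$, $g_{n+1}=\Sq^0g_n$ on the $4$-line.

\begin{thm}[Burklund--Xu for $j\geq6$, Isaksen--Wang--Xu for $j=5$]\label{thm:main}
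For $j\geq5$ the class $h_j^3$ survives to the Adams $E_4$-page, and on that page
\[ d_4(h_j^3)=h_0^3g_{j-2}\neq0. \]
\end{thm}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The proof in \cite{BX} has three long steps, and we replace each of them.

The first step is the non-vanishing of $h_0^3g_{j-2}$. In \cite{BX} this comes from running an algebraic Atiyah--Hirzebruch spectral sequence class by class in seven tridegrees, a method recently applied to the $e$-family by Li and Li \cite{LL}. We show instead that, on the Cartan--Eilenberg $E_2$-page, $q_0^2g_n\neq0$ implies $q_0^3g_{n+1}\neq0$. The proof inspects two monomials, and the induction starts in the $44$-stem.

The second step is a relation $\vartheta_j\vartheta_{j+1}=4g_{j-2}$ between algebraic Kervaire classes, modulo the cube of the augmentation ideal of $\BP_*$. In \cite{BX} this is an explicit cobar calculation with three pages of tables. We deduce it for all $j$ from a single identity in the Witt vectors of the cobar complex of the dual Steenrod algebra. That identity is detected on the quaternion group $Q_8$, and the coefficient $h_0^3$ in Theorem~\ref{thm:main} comes from $H^4(Q_8;\Z)=\Z/8$.

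The third step passes from algebra to the Adams spectral sequence and excludes extra terms in the differential. In \cite{BX} this uses $\mathbb{C}$-motivic spectra together with fourfold synthetic Toda brackets, and some values of $j$ need separate arguments. We resolve the $\F_2$-synthetic sphere by $\BP$. Every possible extra term then has the form $h_0\Sq^0z$ with $z$ of odd internal degree, and such products vanish.

\begin{rmk}
Several ideas are taken from \cite{BX}: the reduction to a product of two consecutive Kervaire classes, the statement of the relation above, and the construction of Kervaire classes on a fixed page by the inductive method of Barratt, Jones and Mahowald \cite{BJM}. We prove everything that we use of these. Burklund and Xu also suggested, without proof and for $j\gg0$, that Witt vectors should reduce their cobar calculation to a single case. The ghost map provides the comparison that this suggestion lacked. Our use of $Q_8$ is modelled on the detection of $\bar\kappa$ in topological modular forms \cite{Bauer}. Induction through a Frobenius kernel is a standard device in the cohomology of algebraic groups \cite{CPSK}.
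\end{rmk}

\subsection{An outline of the paper}
Section~\ref{sec:review} lists the published results that we use and sets up the $\BP$-filtration. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from four statements. The two concerning the Adams $E_2$-page are proved in Section~\ref{sec:ce}, the product relation in Section~\ref{sec:witt}, and the existence of Kervaire classes in Section~\ref{sec:kervaire}.

\subsection{Notations and conventions}
\begin{enumerate}
\item The prime is $2$, and $H_*$ is mod $2$ homology.
\item $A=\F_2[\xi_1,\xi_2,\dots]$ is the dual Steenrod algebra, with $\Delta\xi_k=\sum_i\xi_{k-i}^{2^i}\otimes\xi_i$ and antipode $\chi$. Its sub-Hopf algebra of squares is $P$, and $\Lambda=A\otimes_P\F_2$ is the exterior quotient.
\item For a comodule $M$ over a Hopf algebra $B$ we put $H^{s,t}(B;M)=\Ext_B^{s,t}(\F_2,M)$. We omit $B$ when $B=A$, and $M$ when $M=\F_2$. Thus $H^{s,t}$ is the Adams $E_2$-page.
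\item Squaring is an isomorphism $A\cong P$ which doubles degrees. It turns an $A$-comodule $M$ into a $P$-comodule, the \emph{double} of $M$, whose cohomology in degree $(s,2t)$ is $H^{s,t}(M)$. The operation $\Sq^0$ is the composite $H^{s,t}\cong H^{s,2t}(P)\to H^{s,2t}$. Note that $g_n\in H^{4,3\cdot2^{n+2}}$.
\item $I=(2,v_1,v_2,\dots)\subset\BP_*$, with $I^k=\BP_*$ for $k\leq0$. We abbreviate $\Ext^{s,t}_{\BP_*\BP}(\BP_*,N)$ to $\Ext^{s,t}(N)$.
\end{enumerate}

\section{Synthetic spectra and the $\BP$-filtration}\label{sec:review}

\subsection{The cohomology of the Steenrod algebra}
These are the only calculations of the Adams $E_2$-page that we quote.

\begin{rec}\label{rec:ext}\leavevmode
\begin{enumerate}
\item (Adams \cite{Adams}, Wang \cite{Wang}.) We have $H^{1,2^j}=\F_2\{h_j\}$ and $H^{2,2^{j+1}}=\F_2\{h_j^2\}$. For $j\geq3$ we have $H^{3,2^{j+1}+1}=\F_2\{h_0h_j^2\}$.
\item (Tangora \cite{Tangora}.) We have $H^{4,8}=H^{4,16}=H^{6,25}=0$ and $H^{4,24}=\F_2\{g_1\}$. The class $h_0^2g_2$ is non-zero.
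\item (Lin \cite{Lin08}, Chen \cite{Chen}.) Let $j\geq5$ and $t=3\cdot2^j$. The group $H^{4,t+1}$ is spanned by $h_0h_j^3$. The group $H^{5,t+2}$ is spanned by $h_0^2h_j^3$ and classes in the image of $\Sq^0$, namely $h_1g_{j-2}$ and, when $j=7$, also $h_8D_3(1)$.
\end{enumerate}
\end{rec}

Let $Q=\F_2[q_0,q_1,\dots]$ be the $A$-comodule algebra with
\[ |q_a|=2^a-1,\qquad \psi(q_a)=\sum_{i=0}^a\xi_{a-i}^{2^i}\otimes q_i, \]
and let $Q^k$ be the span of the monomials of length $k$. Sending $q_0$ to $1$ and $q_a$ to $\xi_a$ identifies $Q^k$ with the subcomodule of $A$ consisting of polynomials of degree at most $k$ in the $\xi_a$. In particular
\begin{equation}\label{eq:H0}
H^{0,m}(Q^k)=0\quad\text{for }m>0.
\end{equation}
The Thom reduction identifies $\BP_*\BP/I$ with $P$, and $I^k/I^{k+1}$ with the double of $Q^k$, with $2$ corresponding to $q_0$ (see \cite{Miller} or \cite[Chapter 4]{Ravenel}). We will always name classes through the resulting isomorphism
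\[ \Ext^{s,2m}(I^k/I^{k+1})\cong H^{s,m}(Q^k). \]

\subsection{Synthetic spectra}
We use Pstr\k{a}gowski's $\F_2$-synthetic spectra \cite{Pst} in their filtered model; see \cite{GIKR} and \cite[Appendices B and C]{BHS}. For a spectrum $X$, let $\nu X$ be the filtered spectrum
\[ \nu X(t)=\Tot\,\tau_{\geq t}\big(X\otimes H\F_2^{\otimes\bullet+1}\big). \]
For a filtered spectrum $Y$ we write $\lambda\colon Y(t+1)\to Y(t)$ for the structure map, and we put
\[ (Y/\lambda^r)(t)=Y(t)/Y(t+r),\qquad \pi_{n,a}Y=\pi_nY(n+a). \]
Let $\Ss=\nu S^0$ and $\Ss_r=\Ss/\lambda^r$.

\begin{rec}\label{rec:syn}\leavevmode
\begin{enumerate}
\item The functor $\nu$ is lax symmetric monoidal, and $\Ss\to\dots\to\Ss_2\to\Ss_1$ is a tower of commutative algebras. The cofiber sequences
\[ \Ss_{r-l}(t+l)\xrightarrow{\ \lambda^l\ }\Ss_r(t)\longrightarrow\Ss_l(t) \]
form a cofiber sequence of $\Ss_r$-modules as $t$ varies.
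\item We have $\pi_{n,a}(\nu X/\lambda)=H^{a,n+a}(H_*X)$. The spectral sequence of the filtered spectrum $\nu X$ is the Adams spectral sequence of $X$, starting from its $E_2$-page.
\end{enumerate}
\end{rec}

In particular $\Ss_1(0)=H\F_2$, and the homotopy of $\Ss_2(0)$ is concentrated in degree $0$. Let $\two\in\pi_{0,1}\Ss$ be the lift of $h_0$ with $\lambda\two=2$. Let
\[ \delta\colon\pi_{n,a}\Ss_1\longrightarrow\pi_{n-1,a+2}\Ss_3 \]
be the boundary map for $\Ss_4\to\Ss_1$. It is linear over $\pi_{**}\Ss_4$. If $\delta(x)=\lambda^2y$ with $y\in\pi_{n-1,a+4}\Ss_1$, then $x$ survives to the Adams $E_4$-page and $d_4(x)=y$.

\subsection{The $\BP$-filtration}

\begin{prop}\label{prop:bp}
For each $r\geq1$ there is a multiplicative spectral sequence converging to $\pi_{**}\Ss_r$, in which the groups contributing to $\pi_{n,a}\Ss_r$ are
\[ E_2^s=\Ext^{s,n+s}(I^{a-s}/I^{a-s+r}),\qquad s\geq0. \]
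The reduction maps and the maps $\lambda^l$ induce maps of these spectral sequences, given on $E_2$ by the evident projections and inclusions. The Adams differential $d_2$ preserves the resulting filtration of $\pi_{**}\Ss_1$.
\end{prop}

\begin{proof}
Since $\BP$ is an $\mathbb{E}_2$-ring \cite{BM}, $\nu(\BP^{\otimes\bullet+1})/\lambda^r$ is a cosimplicial ring. We take its totalization spectral sequence. The totalization is $\Ss_r$. For $r=1$ this holds because $H_*(\BP^{\otimes\bullet+1})=P^{\otimes\bullet+1}$ is a resolution of $\F_2$, and the general case follows by induction on $r$.

Each $X=\BP^{\otimes s+1}$ is a wedge of suspensions of $\BP$. Its Adams spectral sequence therefore collapses, and its Adams filtration is the $I$-adic one. Hence $\pi_{m,k}(\nu X/\lambda^r)=I^k\pi_mX/I^{k+r}\pi_mX$. This group contributes to $\pi_{m-s,k+s}\Ss_r$, which gives the $E_2$-page. The reduction maps, the maps $\lambda^l$ and the boundary map defining $d_2$ are all natural in $X$.
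\end{proof}

We write $F^s\subset\pi_{n,a}\Ss_r$ for this filtration. A permanent cycle $c\in E_2^s$ \emph{detects} $x\in F^s$ if it represents the image of $x$ in $F^s/F^{s+1}$; we allow this image to be zero. The description of $E_2$ gives
\begin{equation}\label{eq:sparse}
F^s=F^{s+1}\ \text{ if $n+s$ is odd},\qquad F^s=0\ \text{ if }s\geq a+r.
\end{equation}

\begin{rec}\label{rec:ce}
For $r=1$ this is the Cartan--Eilenberg spectral sequence of $P\to A\to\Lambda$:
\[ H^{s,m}(Q^k)\Longrightarrow H^{s+k,2m+k}. \]
Its differentials have odd length, and the one of length $2l+1$ goes from $H^{s,m}(Q^k)$ to $H^{s+2l+1,m+l}(Q^{k-2l})$. For $x\in H^{s,m}$ the class $q_0^kx$ detects $h_0^k\Sq^0x$. The last stage $F^sH^{s,*}$ of the filtration is the image of $\Sq^0$.
\end{rec}

\section{Proof of the main theorem}\label{sec:proof}

We first state the four inputs from later sections. The first two concern the Adams $E_2$-page and are proved in Section~\ref{sec:ce}.

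\begin{thm}\label{thm:nonzero}
For $j\geq5$ the class $h_0^3g_{j-2}$ does not lie in $F^5$. In particular it is non-zero.
\end{thm}

\begin{prop}\label{prop:odd}
If $z\in H^{s,m}$ and $m$ is odd, then $h_0\Sq^0z=0$.
\end{prop}

The third is the product relation, proved in Section~\ref{sec:witt}.

\begin{thm}\label{thm:product}
For $j\geq3$ there are classes $\vartheta_j\in\Ext^{2,2^{j+1}}(\BP_*/I^3)$ such that
\begin{enumerate}
\item $\vartheta_j$ reduces to $h_{j-1}^2$ modulo $I$, and $2\vartheta_j=0$;
\item $\vartheta_j^2$ maps to zero in $\Ext(\BP_*/I^2)$;
\item $\vartheta_j\vartheta_{j+1}$ is the image of $q_0^2g_{j-2}\in\Ext(I^2/I^3)$.
\end{enumerate}
\end{thm}

The fourth realizes these classes, and is proved in Section~\ref{sec:kervaire}.

\begin{thm}\label{thm:theta}
For $j\geq4$ there is a lift $\theta_j\in\pi_{2^{j+1}-2,2}\Ss_4$ of $h_j^2$ with $\delta(h_{j+1})=\two\theta_j$. Its image in $\pi_{**}\Ss_3$ lies in $F^2$ and is detected by $\vartheta_j$.
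\end{thm}

\begin{lem}\label{lem:delta}
For $j\geq5$ we have $\delta(h_j^3)=\lambda^2h_0^3g_{j-2}$.
\end{lem}

\begin{proof}
Put $t=3\cdot2^j$. By Theorem~\ref{thm:theta} and the linearity of $\delta$,
\[ \delta(h_j^3)=\theta_j\,\delta(h_j)=\two\,\theta_{j-1}\theta_j. \]
The product $\theta_{j-1}\theta_j\in\pi_{t-4,4}\Ss_3$ lies in $F^4$ and is detected by $\vartheta_{j-1}\vartheta_j$, which is the image of $q_0^2g_{j-3}$. By Recollection~\ref{rec:ce} the element $\lambda^2h_0^2g_{j-2}$ is detected by the same class. So their difference lies in $F^5$.

By \eqref{eq:sparse} we have $F^5=F^6$ and $F^7=0$ in this group. The difference is therefore determined by a class
\[ z\in E_2^6=\Ext^{6,t+2}(\BP_*/I)=H^{6,t/2+1} \]
which detects it. Since $z$ also detects $\lambda^2\Sq^0z$, we obtain
\[ \theta_{j-1}\theta_j=\lambda^2\big(h_0^2g_{j-2}+\Sq^0z\big). \]
Now multiply by $\two$. As $t/2+1$ is odd, Proposition~\ref{prop:odd} removes the second term.
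\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:delta}, $d_2$ and $d_3$ vanish on $h_j^3$, and $d_4(h_j^3)=h_0^3g_{j-2}$. It remains to see that this class is non-zero on the $E_4$-page. We use Recollection~\ref{rec:ext}(3), with $t=3\cdot2^j$.

The $d_2$-differential entering its bidegree has source $H^{5,t+2}$. This group is spanned by $F^5$ and the $d_2$-cycle $h_0^2h_j^3$. So the image of $d_2$ lies in $F^5$, which does not contain $h_0^3g_{j-2}$ by Theorem~\ref{thm:nonzero}. The source of the entering $d_3$-differential is spanned by $h_0h_j^3$, and $d_3(h_0h_j^3)=h_0d_3(h_j^3)=0$.
\end{proof}

\section{The Cartan--Eilenberg $E_2$-page}\label{sec:ce}

The groups $H^*(Q^k)$ are themselves cohomology groups of $A$. We can therefore apply the extension $P\to A\to\Lambda$ a second time, which halves both $k$ and the internal degree.

\subsection{A second Cartan--Eilenberg spectral sequence}

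\begin{prop}\label{prop:half}
Fix $t$. For each $k$ there is a first quadrant spectral sequence
\[ {}^kE_2^{s,i}\Longrightarrow H^{s+i,t}(Q^k),\qquad d_r\colon{}^kE_r^{s,i}\to{}^kE_r^{s+r,i-r+1}, \]
and multiplication by $q_0$ induces maps ${}^kE\to{}^{k+1}E$. They have the following properties.
\begin{enumerate}
\item ${}^kE_2^{s,0}=H^{s,t/2}(Q^{\lfloor k/2\rfloor})$, which is zero for odd $t$. The edge map sends $q_0^{\lfloor k/2\rfloor}x$ to $q_0^k\Sq^0x$ for $x\in H^{s,t/2}$. For odd $k$, the map ${}^kE_2^{s,0}\to{}^{k+1}E_2^{s,0}$ is multiplication by $q_0$.
\item For $i>0$ the map ${}^kE_2^{s,i}\to{}^{k+1}E_2^{s,i}$ is zero.
\item For $i>0$ we have ${}^kE_2^{s,i}=0$ unless $t\equiv k+i\pmod2$, and ${}^kE_2^{0,i}$ embeds in $H^{0,(t-k-i)/2}(Q^k\otimes Q^i)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the Cartan--Eilenberg spectral sequence with ${}^kE_2^{s,i}=H^{s,t}(P;H^i(\Lambda;Q^k))$. Over $\Lambda$ the coaction is $\psi(q_a)=1\otimes q_a+\xi_a\otimes q_0$ for $a\geq1$. Hence $H^*(\Lambda;Q)$ is the cohomology of the Koszul complex
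\[ \big(Q\otimes\F_2[r_1,r_2,\dots],\ q_0D\big),\qquad D=\sum_{a\geq1}r_a\frac{\partial}{\partial q_a}, \]
where $r_a=[\xi_a]$ has cohomological degree $1$. In cohomological degree $0$ we get $\F_2[q_0,q_1^2,q_2^2,\dots]$. Its part of length $k$ consists of the squares of elements of $Q^{\lfloor k/2\rfloor}$, multiplied by $q_0$ if $k$ is odd. This is the double of $Q^{\lfloor k/2\rfloor}$, which proves (1).

The differential $D$ is exact in positive cohomological degrees, as one checks on each tensor factor $\F_2[q_a,r_a]$. A cycle $z$ for $q_0D$ of positive degree satisfies $Dz=0$, so $z=Dw$ for some $w$. Then $q_0z=q_0Dw$ is a boundary. This proves (2).

Put $\bar Q^k=Q^k/q_0Q^{k-1}$, a trivial $\Lambda$-comodule. By the previous paragraph, for $i>0$ the map
\[ H^i(\Lambda;Q^k)\longrightarrow H^i(\Lambda;\bar Q^k)=\bar Q^k\otimes H^i(\Lambda) \]
is injective. On $\bar Q^1$ the $P$-coaction is $\psi(q_a)=\sum_{l\geq1}\xi_{a-l}^{2^l}\otimes q_l$, and the same formula holds for the $r_a$. Lowering all subscripts by one thus identifies the target with the double of $Q^k\otimes Q^i$, shifted up in degree by $k+i$. This proves (3).
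\end{proof}

\begin{lem}\label{lem:prim}
For $l\geq3$ we have $H^{0,3\cdot2^l-3}(Q^3\otimes Q^3)=0$ and $H^{0,2^l-2}(Q^2\otimes Q^2)=0$.
\end{lem}

\begin{proof}
For any comodule $M$, the primitives of $M\otimes A$ are the elements $\sum x''\otimes\chi(x')$, where $x\in M$ and $\psi(x)=\sum x'\otimes x''$. So a primitive of $Q^k\otimes Q^k\subset Q^k\otimes A$ corresponds to an $x\in Q^k$ of the same degree such that $\chi$ takes every coefficient of $\psi(x)$ into $Q^k$. As $\chi(\xi_1)=\xi_1$, no coefficient can be $\xi_1^e$ with $e>k$.

In the first case $x=\alpha q_{l-1}^2q_{l+1}+\beta q_l^3$ with $\alpha,\beta\in\F_2$. The coefficient of $q_{l-1}q_l^2$ in $\psi(x)$ is $\beta\xi_1^{2^{l-1}}$, so $\beta=0$. The coefficient of $q_{l-1}^2q_l$ is then $\alpha\xi_1^{2^l}$, so $\alpha=0$. In the second case $x=\alpha q_{l-1}^2$. The coefficient of $q_{l-2}^2$ is $\alpha\xi_1^{2^{l-1}}$, so $\alpha=0$.
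\end{proof}

\subsection{The target of the differential}

\begin{lem}\label{lem:step}
Let $n\geq1$. If $q_0^2g_n\neq0$ in $H^4(Q^2)$, then $q_0^3g_{n+1}\neq0$ in $H^4(Q^3)$.
\end{lem}

\begin{proof}
Use Proposition~\ref{prop:half} with $t=3\cdot2^{n+3}$. The class $q_0^3g_{n+1}$ is the image of $q_0g_n\in{}^3E_2^{4,0}$ under the edge map. We have ${}^3E_2^{1,2}=0$ by parity and ${}^3E_2^{0,3}=0$ by Lemma~\ref{lem:prim}. So if $q_0^3g_{n+1}=0$, then $q_0g_n=d_2(w)$ for some $w\in{}^3E_2^{2,1}$. The map to ${}^4E_2$ sends $w$ to zero and $q_0g_n$ to $q_0^2g_n$. Hence $q_0^2g_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
The non-zero class $h_0^2g_2\in H^{6,50}$ is detected by $q_0^2g_1$. In this bidegree $F^5=F^6=\Sq^0H^{6,25}=0$. Therefore $q_0^2g_1\neq0$, and Lemma~\ref{lem:step} shows inductively that $q_0^3g_n\neq0$ for all $n\geq2$.

Put $n=j-3$ and $m=3\cdot2^{n+2}$. The class $q_0^3g_n\in H^{4,m}(Q^3)$ detects $h_0^3g_{j-2}$. The only Cartan--Eilenberg differential which could hit it has source $H^{1,m-1}(Q^5)$. Since $m-1$ is odd, the groups ${}^5E_2^{1,0}$ and ${}^5E_2^{0,1}$ of Proposition~\ref{prop:half} both vanish in this degree, so the source is zero. Thus $h_0^3g_{j-2}$ is non-zero in $F^4/F^5$.
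\end{proof}

We also record a fact for use in Section~\ref{sec:kervaire}.

\begin{lem}\label{lem:2line}
The group $H^{2,2^j}(Q^k)$ is spanned by $q_0^kh_{j-1}^2$ if $k\leq1$ and $j\geq3$, and also if $k=2$ and $j\geq4$.
\end{lem}

\begin{proof}
The case $k=0$ is in Recollection~\ref{rec:ext}(1). For $k=1$, no Cartan--Eilenberg differential enters or leaves the group. So it is the subquotient $F^2/F^3$ of $H^{3,2^{j+1}+1}=\F_2\{h_0h_j^2\}$, and $q_0h_{j-1}^2$ detects the generator. For $k=2$ use Proposition~\ref{prop:half} with $t=2^j$. We have ${}^2E_2^{1,1}=0$ by parity and ${}^2E_2^{0,2}=0$ by Lemma~\ref{lem:prim}. Finally, ${}^2E_2^{2,0}=H^{2,2^{j-1}}(Q^1)$ is spanned by $q_0h_{j-2}^2$.
\end{proof}

\subsection{Classes of odd degree}
Proposition~\ref{prop:odd} is the relation suggested by Bruner's formula for $d_2(\Sq^iz)$ at $i=-1$ \cite[Chapter VI]{BMMS}, and we do not claim it as new. Here is a direct proof.

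\begin{proof}[Proof of Proposition~\ref{prop:odd}]
The points of $\Spec A$ are the series $f=x+\sum\xi_ix^{2^i}$ under composition. The points of $\Spec Q$ are the series $v=\sum q_ix^{2^i}$, and $\psi$ is the action $v\mapsto v\circ f$. So $H^*(Q)$ is the cohomology of the groupoid with arrows $f\colon v\circ f\to v$.

Adjoin $\epsilon$ with $\epsilon^2=0$, and put $c=1+\epsilon q_0$. Consider the two functors from this groupoid to $\Spec A$ which send an arrow $f$ to $f$ and to
\[ f^c=c^{-1}f(cx)=f+\epsilon q_0(f+x). \]
The series $\gamma_v=x+\epsilon(v+q_0x)$ define a natural isomorphism between them, because
\[ \gamma_v\circ f=f+\epsilon(v\circ f+q_0f)=f^c\circ\gamma_{v\circ f}. \]
So they induce the same map $H^{s,m}\to H^s(Q)[\epsilon]$. The first sends $z$ to $z$, and the second sends it to $c^mz=z+\epsilon mq_0z$. For odd $m$ we conclude that $q_0z=0$.

It follows that $h_0\Sq^0z$ lies in $F^{s+1}H^{s+1,2m+1}$. This group is the image of $\Sq^0$ in an odd internal degree, so it is zero.
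\end{proof}

\section{The key product relation}\label{sec:witt}

\subsection{Witt vectors of the cobar complex}
Let $B$ be a graded commutative Hopf algebra over $\F_2$. Its cobar complex comes from a cosimplicial commutative ring $B^{\otimes\bullet}$. Apply the $2$-typical Witt vectors $W$, or their truncation $W_l$ of length $l$, and write $H^*(W_lB)$ for the cohomology of the result. Thus $H^*(W_1B)=H^*(B)$.

We write $[x]$ for the Teichm\"uller lift, $V$ for the Verschiebung and $\varphi$ for the Frobenius. We have $\varphi V=V\varphi=2$, and $\varphi$ induces $\Sq^0$ on $H^*(A)$. A Witt vector $(a_0,a_1,\dots)$ has \emph{degree} $d$ if each $a_i$ is homogeneous of degree $2^id$, and we only consider such vectors. The exact sequence $0\to W_1\xrightarrow{V^l}W_{l+1}\to W_l\to0$ gives the following principle.
\begin{itemize}
\item[$(*)$] A class of degree $d$ in $H^s(W_{l+1}B)$ which vanishes in $H^s(W_lB)$ equals $V^ly$ for some $y\in H^{s,2^ld}(B)$.
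\end{itemize}

\begin{cnstr}
Over the Hopf algebra $\F_2[\xi_1]$, the coboundary
\[ d[\xi_1]=[\xi_1\otimes1]+[1\otimes\xi_1]-[\xi_1\otimes1+1\otimes\xi_1] \]
has first two components $0$ and $\xi_1\otimes\xi_1$. Write it as $V\beta_0$, and put $\beta_i=\varphi^i\beta_0$. Since $V$ is injective on $W$, the $\beta_i$ are cocycles. The cocycle $\beta_i$ has degree $2^{i+1}$, lifts $h_i^2$, and satisfies
\begin{equation}\label{eq:2beta}
2\beta_i=d[\xi_1^{2^{i+1}}].
\end{equation}
\end{cnstr}

\begin{prop}\label{prop:witt}
We have $\beta_1^2=0$ in $H^4(W_2A)$, and $\beta_0\beta_1=V^2g_1$ in $H^4(W_3A)$.
\end{prop}

We prove this in the next subsection. Theorem~\ref{thm:product} follows from it by applying the ghost map.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $C=\pi_*(\BP^{\otimes\bullet+1})$, so that $C/I$ is $A^{\otimes\bullet}$ with degrees doubled. Since $2\in I$, a congruence $a\equiv a'$ modulo $I^e$ with $e\geq1$ implies $a^2\equiv a'^2$ modulo $I^{e+1}$. The ghost polynomials
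\[ w_2=a_0^2+2a_1,\qquad w_3=a_0^4+2a_1^2+4a_2 \]
therefore define maps of cosimplicial rings $w_l\colon W_l(C/I)\to C/I^l$.

Put $\vartheta_j=w_3(\beta_{j-3})$. Its reduction modulo $I$ is $\Sq^0\Sq^0(h_{j-3}^2)=h_{j-1}^2$, and $2\vartheta_j=0$ by \eqref{eq:2beta}. Modulo $I^2$ we have $w_3=w_2\varphi$, so $\vartheta_j^2$ reduces to $w_2\varphi^{j-3}(\beta_1^2)=0$. Finally,
\[ \vartheta_j\vartheta_{j+1}=w_3\varphi^{j-3}(\beta_0\beta_1)=w_3(V^2g_{j-2}). \]
This is represented by $4$ times a lift of a cocycle for $g_{j-2}$, so it is the image of $q_0^2g_{j-2}$.
\end{proof}

\subsection{Detection on the quaternion group}
From now on $B=\F_2[\xi_1,\xi_2]\subset A$. Note that $h_ih_{i+1}=0$ in $H^*(B)$ for all $i$.

\begin{lem}\label{lem:pont}
The class $\beta_0\beta_1$ vanishes in $H^4(W_2B)$.
\end{lem}

\begin{proof}
We use the Pontryagin square. The kernel $J$ of $W_2\to W_1$ satisfies $J^2=0$ and $2J=0$. So the products $\cup$ and $\cup_1$ of two cochains with values in $J$ vanish, and signs are irrelevant in any term with a factor in $J$. Recall that $d(x\cup_1y)$ is the signed sum of $x\cup y$, $y\cup x$, $dx\cup_1y$ and $x\cup_1dy$. For a $2$-cochain $z$ with $dz\in J$, it follows that
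\[ \wp(z)=z\cup z+z\cup_1dz \]
is a cocycle. If moreover $z=de+v$ with $v\in J$, then $\wp(z)=d(e\cup de+de\cup_1v)$.

Take $z=[\xi_1^2\otimes\xi_1]$. Then $\wp(z)$ is defined over $\F_2[\xi_1]$. It is a coboundary over $B$, because $z\equiv d[\xi_2]$ modulo $J$. Both $\wp(z)$ and $\beta_0\beta_1$ have degree $6$ and lift $h_0^2h_1^2$ in
\[ H^*(\F_2[\xi_1])=\F_2[h_0,h_1,\dots]. \]
By $(*)$ they differ by $Vy$ with $y\in H^{4,12}(\F_2[\xi_1])$. This group is spanned by $h_1^2h_2^2$ and $h_0^2h_1h_3$, both of which vanish in $H^*(B)$.
\end{proof}

The $\F_4$-points of $\Spec B$ are the pairs $(a,b)$ with product $(a,b)(a',b')=(a+a',\,b+b'+a^2a')$. The pairs with $b^2+b=a^3$ form a subgroup $G$ of order $8$. Its six elements with $a\neq0$ all square to $(0,1)$, so $G\cong Q_8$, with center $C_2=\{(0,0),(0,1)\}$. Evaluation on $G$ gives restriction maps $H^*(W_lB)\to H^*(G;W_l\F_4)$.

We recall the cohomology of $Q_8$ (see \cite[Chapter IV]{AM}). We have $H^3(G;\Z)=0$ and $H^4(G;\Z)=\Z/8$. Any basis $x,y$ of $H^1(G;\F_2)$ satisfies $x^3=y^3=0$ and $x^2y=xy^2\neq0$. Restriction $H^4(G;\F_2)\to H^4(C_2;\F_2)$ is an isomorphism.

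\begin{lem}\label{lem:Q8}
The class $\beta_0\beta_1$ has non-zero image in $H^4(G;W_3\F_4)$.
\end{lem}

\begin{proof}
The class $h_1$ restricts to the homomorphism $(a,b)\mapsto a^2$. This is $x+\omega y$ for a basis $x,y$ as above, where $\omega\in\F_4\setminus\F_2$. Hence $h_1^3$ restricts to $(\omega+\omega^2)x^2y\neq0$.

By \eqref{eq:2beta} we have $2\beta_0\beta_1=d([\xi_1^2]\cup\beta_1)$, and $[\xi_1^2]\cup\beta_1$ lifts $h_1^3$. So $\beta_0\beta_1$ restricts to the image of $h_1^3$ under the Bockstein $H^3(G;\F_4)\to H^4(G;W\F_4)$. The Bockstein is injective because $H^3(G;W\F_4)=0$. The reduction to $H^4(G;W_3\F_4)$ is injective because $8$ annihilates $H^4(G;W\F_4)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witt}]
The class $\beta_1^2$ has degree $8$. It vanishes by $(*)$, since $H^{4,8}=H^{4,16}=0$.

By Lemma~\ref{lem:pont} and $(*)$ we have $\beta_0\beta_1=V^2y$ in $H^4(W_3B)$ for some $y\in H^{4,24}(B)$. As $H^{4,24}=\F_2\{g_1\}$, it suffices to show that $y$ has non-zero image in the cohomology of $A$.

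By Lemma~\ref{lem:Q8}, $y$ restricts non-trivially to $G$, and hence to $C_2$. Since $\xi_1$ vanishes on $C_2$, the image $\bar y$ of $y$ in
\[ H^*(B/(\xi_1))=\F_2[u_0,u_1,\dots] \]
is non-zero. Here $u_i$ is the class of $\xi_2^{2^i}$. In bidegree $(4,24)$ this ring has basis $u_1^4$, $u_0^2u_1u_2$.

The Cartan--Eilenberg spectral sequence of $\F_2[\xi_1]\to B\to B/(\xi_1)$ has $E_2$-page the polynomial ring on the $h_i$ and the $u_i$, with $d_2(u_i)=h_ih_{i+1}$. The class $\bar y$ is a permanent cycle in it, whereas
\[ d_2(u_1^4)=0,\qquad d_2(u_0^2u_1u_2)=u_0^2(h_1h_2u_2+h_2h_3u_1)\neq0. \]
Therefore $\bar y=u_1^4$. This class remains non-zero in $H^*(\F_2[\xi_2]/(\xi_2^4))=\F_2[u_0,u_1]$. Finally, $\F_2[\xi_2]/(\xi_2^4)$ is the quotient of $A$ by the Hopf ideal $(\xi_1,\xi_2^4,\xi_3,\xi_4,\dots)$, so $y$ is non-zero in $H^{4,24}$.
\end{proof}

\section{The Kervaire classes modulo $\lambda^4$}\label{sec:kervaire}

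We construct the classes $\theta_j$ by the inductive method of \cite{BJM}, carried out in $\Ss_4$ as in \cite[Section 7]{BX}. The induction needs $\theta_j^2$ to vanish in $\Ss_2$. Theorem~\ref{thm:product} supplies this for all $j$ at once.

\subsection{Lifts of $h_j^2$}

\begin{lem}\label{lem:leading}
Suppose that $r=2$ and $j\geq3$, or that $r=3$ and $j\geq4$. Then every lift $\theta\in\pi_{2^{j+1}-2,2}\Ss_r$ of $h_j^2$ lies in $F^2$ and is detected by $\vartheta_j$. If $r=2$, then $\theta^2=0$.
\end{lem}

\begin{proof}
We have $F^0=F^1$ by \eqref{eq:H0} and $F^1=F^2$ by \eqref{eq:sparse}. So $\theta$ is detected by a class $c\in\Ext^{2,2^{j+1}}(\BP_*/I^r)$, and $c\neq0$ because its reduction modulo $I$ detects $h_j^2$. Filter $\BP_*/I^r$ by powers of $I$. Lemma~\ref{lem:2line} shows that the group containing $c$ is generated by the classes $2^k\vartheta_j$ with $k<r$. As $2\vartheta_j=0$, we get $c=\vartheta_j$.

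If $r=2$, then $\theta^2\in F^4$ is detected by $\vartheta_j^2=0$. It therefore lies in $F^5$, and $F^5=F^6=0$ by \eqref{eq:sparse}.
\end{proof}

Fix $j\geq3$. Put $t=2^{j+1}$, $n=t-2$ and $M=\Sigma^nS^0/2$, and let $x\in H_nM$ and $y\in H_{n+1}M$ be the generators. Since $\Ss_1(0)=H\F_2$, any map of spectra $f\colon Y\to\Ss_r(m)$ induces a map $f_*\colon H_*Y\to\pi_*\Ss_1(m)$.

\begin{lem}\label{lem:hopf}
Let $f\colon M\to\Ss_4(t)$ be a map whose restriction $\theta$ to the bottom cell lifts $h_j^2$. Then $f_*y=h_{j+1}$ and $\delta(h_{j+1})=\two\theta$.
\end{lem}

\begin{proof}
The module structure extends $f$ to a map of cofiber sequences
\[ \begin{CD}
M\otimes\Ss_3(1) @>\lambda>> M\otimes\Ss_4(0) @>>> M\otimes H\F_2\\
@VVV @VVV @VVV\\
\Ss_3(t+1) @>\lambda>> \Ss_4(t) @>>> \Ss_1(t).
\end{CD} \]
In the top row, the class $\two$ on the bottom cell of $M$ maps to $2$ on the bottom cell, which is zero. So it is the boundary of some $e\in H_{n+1}M$, and $\two\theta=\delta(f_*e)$. This element is non-zero because it reduces to $h_0h_j^2$. Hence $f_*e\neq0$, which forces $e=y$ and $f_*y=h_{j+1}$.
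\end{proof}

\subsection{The inductive step}
Let $D_2M=(M\otimes M)_{hC_2}$. Its homology has a basis consisting of $x\otimes y$ and the classes $x_i=e_i\otimes x\otimes x$ and $y_i=e_i\otimes y\otimes y$ for $i\geq0$. Let $Z$ be the cofiber of the inclusion $S^{2n}\to D_2M$ of the bottom cell.

\begin{lem}\label{lem:moore}
There is a map $\kappa\colon\Sigma^{2n+2}S^0/2\to Z$ whose bottom cell has Hurewicz image $y_0$.
\end{lem}

\begin{proof}
The cofiber of $S^0/2\to H\F_2$ has lowest homotopy group $\Z/2$ in degree $2$, detected by $\Sq^2$. Since $Z$ is $2n$-connected, we get an exact sequence
\[ [\Sigma^{2n+2}S^0/2,Z]=\pi_{2n+3}(Z\otimes S^0/2)\longrightarrow H_{2n+3}Z\xrightarrow{\ \Sq^2_*\ }H_{2n+1}Z. \]
As $n\equiv2\pmod4$, the Nishida relations give
\[ \Sq^2_*y_1=x_1=\Sq^2_*x_3,\qquad \Sq^1_*y_1=y_0,\qquad \Sq^1_*x_3=0. \]
So there is a map $\kappa$ whose top cell carries $y_1+x_3$. Its bottom cell carries $\Sq^1_*(y_1+x_3)=y_0$.
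\end{proof}

\begin{prop}\label{prop:induct}
For every $j\geq3$ the class $h_j^2$ has a lift $\theta_j\in\pi_{2^{j+1}-2,2}\Ss_4$ with $2\theta_j=0$.
\end{prop}

\begin{proof}
Let $\sigma\in\pi_7\Ss(8)$ lift $h_3$. Then $2\sigma^2=0$ by graded commutativity, and we take $\theta_3=\sigma^2$.

Given $\theta_j$, extend it to a map $f\colon M\to\Ss_4(t)$. The commutative multiplication on $\Ss_4$ gives a map $f'\colon D_2M\to\Ss_4(2t)$. It restricts to $\theta_j^2$ on the bottom cell, and $f'_*y_0=(f_*y)^2=h_{j+1}^2$ by Lemma~\ref{lem:hopf}. By Lemma~\ref{lem:leading}, $\theta_j^2$ vanishes in $\Ss_2(2t)$. So there is a map of cofiber sequences
\[ \begin{CD}
S^{2n} @>>> D_2M @>>> Z\\
@VVwV @VV{f'}V @VV{f''}V\\
\Ss_2(2t+2) @>\lambda^2>> \Ss_4(2t) @>>> \Ss_2(2t).
\end{CD} \]
The bottom cell of $f''\kappa$ is a lift of $h_{j+1}^2$. It therefore suffices to lift $f''\kappa$ to $\Ss_4(2t)$, and to let $\theta_{j+1}$ be the bottom cell of the lift.

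The obstruction is the product of $w$ with the map $\alpha\colon\Sigma S^0/2\to S^0$ obtained by desuspending the composite of $\kappa$ with $Z\to S^{2n+1}$. The homotopy of $\Ss_2(0)$ is concentrated in degree $0$, so the image of $\alpha$ in $\Ss(0)$ lifts to $\Ss(2)$. Hence the obstruction factors through the structure map $\Ss_2(2t+4)\to\Ss_2(2t+2)$, which is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Take $\theta_j$ from Proposition~\ref{prop:induct}. It extends over $M$, so Lemma~\ref{lem:hopf} gives $\delta(h_{j+1})=\two\theta_j$. The last assertion is Lemma~\ref{lem:leading} with $r=3$.
\end{proof}

\end{document}
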